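\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Alex}{\mathrm{Alex}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\title{Alexander duality for Chow groups is \'etale local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Alexander scheme is a scheme whose rational bivariant Chow groups satisfy the same duality as those of a smooth variety. We prove, over an arbitrary field, that this property is local in the \'etale topology, answering a question of Vistoli and Kimura. We deduce that it depends only on the completed local rings, and that it descends along every flat, or merely universally open, surjection. The proof identifies Alexander schemes as the schemes whose constant motive avoids the Chow weight $-1$. We also give a criterion for isolated singularities, which shows that the Baily--Borel compactifications of Hilbert modular varieties are Alexander in every dimension.
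\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Vi1} Vistoli singled out the schemes on which intersection theory with rational coefficients works as it does on smooth varieties. He called $X$ an \emph{Alexander scheme} if, for every morphism $T\to X$, evaluation on the fundamental class
\[
A^*(T\to X)\longrightarrow A_*(T)
\]
identifies the bivariant Chow group with the ordinary one. The rational Chow groups of such a scheme have an intersection product, and its cycles can be intersected with supports along any morphism to $X$. Examples include varieties with quotient singularities in characteristic zero \cite{Vi2} and normal complex surfaces whose exceptional curves are all rational \cite{Vi1}.

These examples are described by conditions on the singularities, but the definition is global, and Chow groups do not form a sheaf. It is therefore a basic question whether being Alexander is a property of the singularities at all. Kimura reduced the definition to the existence of a single bivariant class \cite{Ki2}, and later used his theory of bivariant sheaves to prove that the property is Zariski local \cite{Ki3}. To compare varieties that have analytically isomorphic singularities, one needs the \'etale topology. The question of \'etale locality goes back to Vistoli and is the subject of Kimura's note \cite{Ki4}. To our knowledge it has remained open. We answer it affirmatively.

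There are two difficulties. First, Alexander schemes need not be rational homology manifolds, as a surface with a cycle of rational exceptional curves shows. So their duality does not come from an isomorphism between a constant sheaf and a dualizing complex, which could be checked locally. Second, Kimura's class is the solution of an equation in a Chow group, and a cycle class that vanishes locally need not vanish. We replace the equation by the existence of a certain morphism of motives over $X$. This morphism has a universal property, and so its local versions can be glued.

\subsection{Outline of the article}

Section \ref{Background} recalls what we need about bivariant classes and about weights of motives. In Section \ref{Weights} we translate the Alexander property into the language of the Chow weight structure of Bondarko and H\'ebert. The result is Theorem \ref{Characterization}:

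\begin{thm*}
A scheme $X$ over a perfect field is Alexander if and only if there is a distinguished triangle
\[
\one_X\to P\to C\to\one_X[1]
\]
of Beilinson motives over $X$, with $P$ pure of weight $0$ and $C$ of weights $\le -1$.
\end{thm*}

\noindent In the terminology of Wildeshaus \cite{Wi}, this says that $\one_X$ is without weight $-1$. In Section \ref{Locality} we show that the absence of a weight is an \'etale local condition on any motive. This gives the main result (Theorems \ref{Etale} and \ref{Descent}, and Corollary \ref{Formal}).

\begin{thm*}
Let $f:X'\to X$ be a surjective morphism of separated schemes of finite type over an arbitrary field.
\begin{enumerate}
\item If $f$ is \'etale, then $X$ is Alexander if and only if $X'$ is.
\item If $f$ is universally open, for instance flat, and $X'$ is Alexander, then $X$ is Alexander.
\end{enumerate}
Moreover, whether $X$ is Alexander depends only on its completed local rings at closed points, as algebras over the ground field.
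\end{thm*}

\noindent Neither resolution of singularities nor any conjecture on algebraic cycles is used. Section \ref{Isolated} makes the criterion explicit for isolated singularities and applies it to Hilbert modular varieties.

\subsection{Conventions and notations}

Schemes are separated and of finite type over a field $k$. We call a scheme \emph{smooth} if each connected component is smooth over some finite extension of $k$. For perfect $k$ this is the usual notion. Chow groups, bivariant groups, motives and cohomology groups have rational coefficients throughout.

\section{Background}\label{Background}

The results of this section are essentially known. We include proofs where we need a slightly more general form than the usual one.

\subsection{Bivariant Chow groups}

We follow \cite[Chapter 17]{Fu}. A class $\alpha\in A^p(T\to X)$ consists of homomorphisms
\[
A_m(X')\to A_{m-p}(T\times_XX'),\qquad z\mapsto\alpha\cap z,
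\]
for all $X'\to X$, which commute with proper pushforward, flat pullback and the refined Gysin maps of regular embeddings. Bivariant classes have products, proper pushforwards and arbitrary pullbacks. We write $A^*(X)=A^*(X\to X)$.

A \emph{smooth cover} of $X$ is a proper surjection $Y\to X$ with $Y$ smooth. By \cite{dJ}, one can take for $Y$ a disjoint union of quasi-projective alterations of the irreducible components of $X$. We use the following two facts.

\begin{enumerate}
\item[(B1)] If $W$ is smooth, then $\alpha\mapsto\alpha\cap[W]$ is a bijection $A^*(T\to W)\to A_*(T)$ for every $T\to W$ \cite[Proposition 17.4.2]{Fu}. It takes pullback along a morphism of smooth schemes to the refined Gysin map.

\item[(B2)] Let $\pi:Y\to X$ and $(a,b):Y_1\to Y\times_XY$ be proper surjections. For every $T\to X$, the sequences
\begin{gather*}
A_*(T\times_XY_1)\xrightarrow{a_*-b_*}A_*(T\times_XY)\xrightarrow{\pi_*}A_*(T)\to0,\\
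0\to A^*(T\to X)\xrightarrow{\pi^*}A^*(T\times_XY\to Y)\xrightarrow{a^*-b^*}A^*(T\times_XY_1\to Y_1)
\end{gather*}
are exact \cite{Ki1}.
\end{enumerate}
Fact (B2) is usually stated for $Y_1=Y\times_XY$. The form above follows because a proper surjection induces a surjective pushforward on Chow groups and an injective pullback on bivariant groups.

\begin{lem}\label{Commute}
Let $\alpha\in A^*(T\to X)$, $\beta\in A^*(S\to X)$ and $z\in A_*(X')$, where $X'\to X$ is any morphism. Then $\alpha\cap(\beta\cap z)=\beta\cap(\alpha\cap z)$.
\end{lem}
\begin{proof}
Using alterations, we may assume that $X'=X$ is smooth and $z=[X]$. Write $\beta\cap[X]$ as a linear combination of classes $g_*[W]$, with $W$ a smooth variety and $g:W\to S$ proper. By (B1), $\beta$ is the same combination of the pushforwards of the Gysin classes of the morphisms $W\to X$. Each such morphism factors as a regular embedding, its graph, followed by a flat projection. Hence $\alpha$ commutes with $\beta$ by the definition of a bivariant class.
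\end{proof}

\subsection{Alexander schemes}

\begin{defn}
A scheme $X$ is \emph{Alexander} if $\alpha\mapsto\alpha\cap[X]$ is a bijection $A^*(T\to X)\to A_*(T)$ for every $T\to X$. A \emph{bivariant section} of a proper morphism $\pi:Y\to X$ is a class $c\in A^0(Y\to X)$ with $\pi_*c=1$.
\end{defn}

The definition in \cite{Vi1} also contains conditions of commutativity and equidimensionality. These are automatic by Lemma \ref{Commute} and Corollary \ref{Ascent}. Bivariant sections can be pulled back and composed. The next criterion is due to Kimura \cite{Ki2}.

\begin{prop}\label{Kimura}
Fix smooth covers $\pi:Y\to X$ and $(a,b):Y_1\to Y\times_XY$. The following are equivalent.
\begin{enumerate}
\item $X$ is Alexander.
\item Every proper surjection onto $X$ has a bivariant section.
\item $\pi$ has a bivariant section.
\item There is $\gamma\in A^0(Y\times_XY\xrightarrow{\pr_2}Y)$ with $\pr_{2*}\gamma=1$ and $a^*\gamma=b^*\gamma$.
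\end{enumerate}
\end{prop}
\begin{proof}
Conditions (3) and (4) are equivalent by (B2), and (2) implies (3).

Assume (1), and let $g:Y'\to X$ be a proper surjection. Choose $z\in A_*(Y')$ with $g_*z=[X]$, and $c$ with $c\cap[X]=z$. Then $(g_*c-1)\cap[X]=0$, so $g_*c=1$. The degree zero part of $c$ is a bivariant section, which proves (2).

Assume (3), with section $c$, and let $Y'\to X$ be a proper surjection. The scheme $Y$ is Alexander by (B1), so $Y'\times_XY\to Y$ has a bivariant section $c'$. The pushforward of $c'\cdot c$ to $Y'$ is a bivariant section of $Y'\to X$, which proves (2).

Finally assume (2). Let $g:Y'\to X$ be a disjoint union of smooth alterations of the irreducible components, and let $c$ be a bivariant section of $g$. Write $c\cap[X]=\theta\cap[Y']$ with $\theta\in A^*(Y')$. As $g_*(c\cap[X])=[X]$, the degree zero part of $\theta$ is nonzero on every component of $Y'$, so $\theta$ is a unit. By (B1), the map
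\[
A^*(T\times_XY'\to Y')\to A_*(T\times_XY'),\qquad\beta\mapsto\beta\cap(c\cap[X]),
\]
is therefore bijective. If $\alpha\in A^*(T\to X)$ satisfies $\alpha\cap[X]=0$, then Lemma \ref{Commute} gives $g^*\alpha\cap(c\cap[X])=0$. Thus $g^*\alpha=0$, and $\alpha=0$ by (B2). Given $t\in A_*(T)$, choose $\beta$ with $\beta\cap(c\cap[X])=c\cap t$. The pushforward of $\beta\cdot c$ to $T$ sends $[X]$ to $(g_*c)\cap t=t$. This proves (1).
\end{proof}

Recall that $X$ is geometrically unibranch if and only if every scheme \'etale over $X$ has pairwise disjoint irreducible components.

\begin{cor}[cf.\ \cite{Vi1}]\label{Ascent}
Let $X$ be Alexander. Then every scheme that is smooth over $X$ is Alexander, and $X$ is geometrically unibranch.
\end{cor}
\begin{proof}
For the first claim, pull back a smooth cover and its bivariant section. For the second, it is now enough to show that the irreducible components $X_j$ of $X$ are disjoint. Write $[X]=\sum m_j[X_j]$ and choose $\alpha\in A^*(X)$ with $\alpha\cap[X]=m_1[X_1]$. The degree zero part of $\alpha$ pulls back to a constant $\lambda_j$ on a smooth alteration of $X_j$. It therefore acts by $\lambda_j$ on $[X_j]$ and on the Chow group of each closed point of $X_j$. Restricting to dense open subsets of the $X_j$ shows that $\lambda_1=1$ and $\lambda_j=0$ for $j\ne1$. So $X_1$ meets no other component.
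\end{proof}

\begin{cor}\label{Perfect}
Let $K$ be the perfect closure of $k$. Then $X$ is Alexander if and only if $X_K$ is.
\end{cor}
\begin{proof}
Choose smooth covers for $X_K$ as in Proposition \ref{Kimura}. They come from covers $Y$ and $Y_1$ for $X_{k'}$, smooth over a finite subextension $k'$ of $K$. Since $X_{k'}\to X$ is a finite universal homeomorphism, these also serve for $X$, and fiber products over $X_{k'}$ and over $X$ differ only by nilpotents. By (B1), condition (4) asks for a cycle class $\Gamma$ on $Y\times_XY$ with $\pr_{2*}\Gamma=[Y]$ and $a^!\Gamma=b^!\Gamma$. Rational Chow groups and these operations are unchanged by nilpotent thickenings and by purely inseparable extensions of the ground field.
\end{proof}

\subsection{Motives and weights}

In this subsection and in Section \ref{Weights}, the field $k$ is perfect. Let $D(X)$ be the triangulated category of constructible Beilinson motives over $X$, with unit $\one_X$. For a proper morphism $f:T\to X$ we put $h(T)=f_*\one_T$. An $X$-morphism $g:T'\to T$ of proper $X$-schemes induces $g^\sharp:h(T)\to h(T')$. We need the following results.

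\begin{enumerate}
\item[(M1)] (\cite{CD}) The categories $D(X)$ are idempotent complete. They have the six operations, with smooth and proper base change and localization triangles. Pullback along a finite universal homeomorphism is an equivalence. If $g$ is finite, \'etale and surjective, then every $M$ is a direct summand of $g_*g^*M$.

\item[(M2)] (\cite{He}, \cite{Bo2}) Each $D(X)$ has a weight structure in the sense of \cite{Bo1}. Thus there are classes $D_{\le n}=D_{\le0}[n]$, increasing with $n$, and $D_{\ge n}=D_{\ge0}[n]$, decreasing with $n$. They are closed under extensions and direct summands, and
\[
\Hom(D_{\le n},D_{\ge n+1})=0.
\]
Every $M$ lies in a distinguished triangle $A\to M\to B\to A[1]$ with $A\in D_{\le n}$ and $B\in D_{\ge n+1}$. The functors $f^*$ and $f_!$ preserve $D_{\le n}$, the functors $f_*$ and $f^!$ preserve $D_{\ge n}$, and $\one_X\in D_{\le0}$. The objects of $D_{\le0}\cap D_{\ge0}$ are called \emph{pure}. They are the direct summands of finite sums of objects $h(W)(i)[2i]$, where $W$ is a smooth scheme that is proper over $X$.

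\item[(M3)] (\cite{Jin}) Let $T$ and $W$ be proper over $X$, with $W$ smooth of pure dimension $m$. There is an isomorphism
\[
\Hom\big(h(T),h(W)(i)[2i]\big)\cong A_{m-i}(T\times_XW)=A^i(T\times_XW\to W).
\]
Precomposition with $g^\sharp$, for $g:T\to T'$, corresponds to proper pushforward. Postcomposition with $g^\sharp$, for a projective morphism $g:W'\to W$ of smooth schemes, corresponds to the refined Gysin map, that is, to $g^*$. For $T=X$, the canonical map $\one_X\to h(W)$ corresponds to $1$.
\end{enumerate}

In (M3), adjunction and base change identify the left side with a Borel--Moore motivic homology group of $T\times_XW$. Jin compares this group, with its pushforwards and refined Gysin maps, to the Chow group. For quasi-projective $X$ he deduces that the pure motives form the category of relative Chow motives of \cite{CH}.

The following is a form of the pointwise description of weights in \cite{Bo2}.

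\begin{lem}\label{Detect}
Let $f:X'\to X$ be surjective and $M\in D(X)$. If $f^*M\in D_{\le n}$, then $M\in D_{\le n}$.
\end{lem}
\begin{proof}
By Noetherian induction and the triangle $j_!j^*M\to M\to i_*i^*M$, it is enough to prove the bound on some nonempty open subset. We may assume that $X$ is integral. Choose a closed point of the generic fiber of $f$ and spread it out. After shrinking $X$, we obtain a morphism $g:S\to X$ that factors through $X'$ and is a finite universal homeomorphism followed by a finite \'etale surjection. By (M1), $M$ is a summand of $g_*g^*M=g_!g^*M$, which lies in $D_{\le n}$.
\end{proof}

\section{Alexander schemes and weights}\label{Weights}

The aim of this section is to express the Alexander property as a condition on the weights of $\one_X$.

\subsection{Motives with a gap}

\begin{defn}
A \emph{gap morphism} for $M\in D(X)$ is a morphism $v:M\to B$ such that $B\in D_{\ge0}$ and the cone of $v$ lies in $D_{\le-1}$. If one exists, we say that $M$ \emph{has a gap}.
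\end{defn}

Equivalently, $M$ is an extension of an object of weights $\ge0$ by an object of weights $\le-2$. These are Wildeshaus's objects without weight $-1$. Their formal properties, which we now recall, can be found in \cite{Wi} and \cite{Bo3}.

\begin{lem}\label{Gaps}
Let $v:M\to B$ be a gap morphism.
\begin{enumerate}
\item For $N\in D_{\ge0}$, the map $\Hom(B,N)\to\Hom(M,N)$ is bijective. In particular $v$ is unique up to unique isomorphism.
\item \'Etale pullbacks and finite pushforwards of $v$ are gap morphisms.
\item Every direct summand of $M$ has a gap.
\end{enumerate}
\end{lem}
\begin{proof}
If $C$ is the cone of $v$, then $\Hom(C,N)=\Hom(C[-1],N)=0$, which gives (1). The functors in (2) preserve both $D_{\le-1}$ and $D_{\ge0}$. For (3), let $\epsilon$ be an idempotent of $M$. By (1) there is a unique $\epsilon'\in\End(B)$ with $\epsilon'v=v\epsilon$, and it is idempotent. Splitting $\epsilon$ and $\epsilon'$ writes $v$ as a direct sum of two morphisms. Their targets and cones are summands of $B$ and $C$, so both are gap morphisms.
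\end{proof}

If $v:\one_X\to P$ is a gap morphism, then $P$ is an extension of objects of $D_{\le0}$, and hence is pure.

\subsection{A characterization of Alexander schemes}

We prove the following.

\begin{thm}\label{Characterization}
A scheme $X$ over a perfect field is Alexander if and only if $\one_X$ has a gap.
\end{thm}

The main step is the next lemma. It uses a special feature of $\one_X$: the map $\one_X\to h(Y)$ splits after pullback to $Y$, because $Y\times_XY\to Y$ has the diagonal as a section.

\begin{lem}\label{Key}
Let $u:\one_X\to M_0$ and $d:M_0\to M_1$ be morphisms, with $M_0$ and $M_1$ pure, such that
\begin{equation}\label{Presentation}
\Hom(M_1,N)\to\Hom(M_0,N)\to\Hom(\one_X,N)\to0
\end{equation}
is exact for every pure $N$. Then $\one_X$ has a gap if and only if there is $e\in\End(M_0)$ with $eu=u$ and $de=0$.
\end{lem}
\begin{proof}
Taking $N=M_1$ shows that $du=0$.

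Suppose that $v:\one_X\to P$ is a gap morphism. Lemma \ref{Gaps} gives $\alpha:P\to M_0$ with $u=\alpha v$, and \eqref{Presentation} gives $\beta:M_0\to P$ with $v=\beta u$. Since $d\alpha v=du=0$, Lemma \ref{Gaps} shows that $d\alpha=0$. So $e=\alpha\beta$ has the required properties.

Conversely, suppose that $e$ exists. As $(1-e)u=0$, we have $1-e=sd$ for some $s:M_1\to M_0$. Then $(1-e)e=sde=0$, so $e$ is idempotent. Write $e=\alpha\beta$, with $\alpha:P\to M_0$ and $\beta\alpha=\id_P$. The motive $P$ is pure, and $d\alpha=0$. Put $v=\beta u$, so that $u=\alpha v$. We claim that
\begin{equation}\label{Universal}
\Hom(P,N)\to\Hom(\one_X,N),\qquad\phi\mapsto\phi v,
\end{equation}
is bijective for pure $N$. It is surjective by \eqref{Presentation}. If $\phi v=0$, then $\phi\beta=\psi d$ for some $\psi$, and so $\phi=\phi\beta\alpha=\psi d\alpha=0$.

Complete $v$ to a distinguished triangle
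\[
\one_X\xrightarrow{v}P\xrightarrow{q}C\to\one_X[1].
\]
We must show that $C\in D_{\le-1}$. Choose a smooth cover $\pi:Y\to X$. By \eqref{Universal}, the unit $\one_X\to\pi_*\one_Y$ factors through $v$. Its pullback to $Y$ is split by the counit $\pi^*\pi_*\one_Y\to\one_Y$. Hence $\pi^*v$ is a split monomorphism, and $\pi^*q$ is a split epimorphism. In particular $\pi^*C$ is a summand of $\pi^*P\in D_{\le0}$, and $C\in D_{\le0}$ by Lemma \ref{Detect}.

Now choose a distinguished triangle $A\to C\to C_0\to A[1]$ with $A\in D_{\le-1}$ and $C_0\in D_{\ge0}$. Both $C$ and $A[1]$ lie in $D_{\le0}$, so $C_0$ is pure. The composite $P\to C\to C_0$ vanishes after precomposition with $v$, so it is zero by \eqref{Universal}. Therefore $q$ factors through $A$. Since $\pi^*q$ is a split epimorphism, $\pi^*C$ is a summand of $\pi^*A\in D_{\le-1}$. A second application of Lemma \ref{Detect} gives $C\in D_{\le-1}$.
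\end{proof}

\begin{proof}[Proof of Theorem \ref{Characterization}]
Choose smooth covers $\pi:Y\to X$ and $(a,b):Y_1\to Y\times_XY$ with $Y$ and $Y_1$ quasi-projective, so that $a$ and $b$ are projective. Put
\[
M_0=h(Y),\qquad M_1=h(Y_1),\qquad u=\pi^\sharp,\qquad d=a^\sharp-b^\sharp.
\]
For $N=h(W)(i)[2i]$, fact (M3) identifies \eqref{Presentation} with a graded piece of the first sequence of (B2), for $T=W$. So \eqref{Presentation} is exact for all pure $N$.

Again by (M3), endomorphisms $e$ of $M_0$ correspond to classes $\gamma\in A^0(Y\times_XY\to Y)$. The equation $eu=u$ becomes $\pr_{2*}\gamma=1$, and the equation $de=0$ becomes $a^*\gamma=b^*\gamma$. The theorem follows from Proposition \ref{Kimura} and Lemma \ref{Key}.
\end{proof}

\section{\'Etale locality and a descent theorem}\label{Locality}

\subsection{\'Etale locality}

The goal of this subsection is the following theorem.

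\begin{thm}\label{Etale}
Let $X'\to X$ be an \'etale surjection of schemes over an arbitrary field. Then $X$ is Alexander if and only if $X'$ is.
\end{thm}

We first prove the corresponding statement for gaps, with $k$ perfect. The starting point is gluing along a Nisnevich square.

\begin{lem}\label{Glue}
Let $i:Z\to X$ be a closed immersion with open complement $j:U\to X$. Let $p:V\to X$ be an \'etale morphism such that $p^{-1}(Z)\to Z$ is an isomorphism. If $M\in D(X)$ is such that $j^*M$ and $p^*M$ have gaps, then $M$ has a gap.
\end{lem}
\begin{proof}
Let $i':Z\to V$ and $j':W=p^{-1}(U)\to V$ be the inclusions. Base change gives $p^*i_*=i'_*$ and $p^*j_*(-)=j'_*(-|_W)$. Since $i^*=i'^*p^*$, adjunction shows that
\begin{equation}\label{Excision}
p^*:\Hom(K,i_*L)\to\Hom(p^*K,i'_*L)
\end{equation}
is bijective for all $K\in D(X)$ and $L\in D(Z)$.

Let $v_U:j^*M\to B_U$ and $v_V:p^*M\to B_V$ be gap morphisms. By Lemma \ref{Gaps} we may identify $B_U|_W$ with $B_V|_W$ so that $v_U|_W=v_V|_W$. With $L=i'^!B_V$, the localization triangle of $B_V$ becomes
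\begin{equation}\label{OnV}
i'_*L\to B_V\to p^*j_*B_U\xrightarrow{\delta'}i'_*L[1].
\end{equation}
By \eqref{Excision}, $\delta'=p^*\delta$ for some $\delta$. Complete $\delta$ to a distinguished triangle
\begin{equation}\label{OnX}
i_*L\xrightarrow{\iota}B\xrightarrow{\rho}j_*B_U\xrightarrow{\delta}i_*L[1].
\end{equation}
We identify the pullback of \eqref{OnX} to $V$ with \eqref{OnV}, by an isomorphism of triangles that is the identity on $i'_*L$ and on $p^*j_*B_U$. Both $i_*L$ and $j_*B_U$ lie in $D_{\ge0}$, and hence so does $B$.

Let $m:M\to j_*B_U$ be adjoint to $v_U$. Then $p^*m=p^*\rho\circ v_V$, because both sides are adjoint to $v_U|_W$. It follows that $p^*(\delta m)=0$, so $\delta m=0$ by \eqref{Excision}. Choose $v_0:M\to B$ with $\rho v_0=m$. The difference $v_V-p^*v_0$ is killed by $p^*\rho$, so it factors through $i'_*L$. By \eqref{Excision} it equals $p^*(\iota\phi)$ for some $\phi:M\to i_*L$.

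Put $v=v_0+\iota\phi$. Then $p^*v=v_V$, and the isomorphism $j^*\rho$ identifies $j^*v$ with $v_U$. The cone of $v$ thus lies in $D_{\le-1}$ after pullback to $U\sqcup V$. By Lemma \ref{Detect}, $v$ is a gap morphism.
\end{proof}

We will twice use the local structure of quasi-finite morphisms \cite[18.12.1]{EGA}:
\begin{enumerate}
\item[(F)] If $S'\to S$ is quasi-finite and $s$ is in its image, then there are an \'etale neighborhood $(V,y)$ of $s$ with $\kappa(y)=\kappa(s)$ and an open subscheme $V'\subset S'\times_SV$ that is finite over $V$ and has a point over $y$.
\end{enumerate}

\begin{prop}\label{GapLocal}
Let $f:X'\to X$ be an \'etale surjection and $M\in D(X)$. If $f^*M$ has a gap, then so does $M$.
\end{prop}
\begin{proof}
Let $U$ be maximal among the open subsets of $X$ on which $M$ has a gap. Suppose that the reduced complement $Z$ is nonempty, and let $x$ be a generic point of $Z$. Apply (F) to $f$ at $x$, obtaining $p:(V,y)\to(X,x)$ and a finite \'etale morphism $g:V'\to V$. After shrinking $V$, we may assume that $g$ is surjective. Since $V'$ is \'etale over $X'$, Lemma \ref{Gaps} shows that $g_*g^*p^*M$ has a gap, and then that its summand $p^*M$ has one.

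As $x$ is generic in $Z$ and $\kappa(y)=\kappa(x)$, some open neighborhood $Z_0'$ of $y$ in $p^{-1}(Z)$ maps isomorphically onto an open neighborhood $Z_0$ of $x$ in $Z$. The subsets $p^{-1}(U)\cup Z_0'\subset V$ and $U\cup Z_0\subset X$ are open, and Lemma \ref{Glue} applies to the morphism between them. So $M$ has a gap on $U\cup Z_0$, contradicting the choice of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Etale}]
If $X$ is Alexander, then so is $X'$ by Corollary \ref{Ascent}. For the converse we may assume that $k$ is perfect, by Corollary \ref{Perfect}. Now apply Theorem \ref{Characterization} and Proposition \ref{GapLocal} with $M=\one_X$.
\end{proof}

\subsection{Descent along universally open morphisms}

In this subsection $k$ is arbitrary. We strengthen one direction of Theorem \ref{Etale} as follows.

\begin{thm}\label{Descent}
Let $f:X'\to X$ be a universally open surjection. If $X'$ is Alexander, then so is $X$.
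\end{thm}

No properness is assumed, so bivariant classes cannot be pushed forward along $f$. We use Theorem \ref{Etale} to reduce to finite morphisms. These are handled by averaging, as in Vistoli's treatment of finite quotients \cite{Vi1}.

\begin{lem}\label{Finite}
Let $V'\to V$ be a finite surjection, with $V$ irreducible and geometrically unibranch. If $V'$ is Alexander, then so is $V$.
\end{lem}
\begin{proof}
Choose a component of $V'$ dominating $V$. Let $S$ be the normalization of $V_{\mathrm{red}}$ in a finite normal extension of its function field containing the function field of that component, and let $G$ be the automorphism group of the extension. The normalization of $V$ is a universal homeomorphism, so $G$ acts transitively on the geometric fibers of $S\to V$. Hence the graphs $\gamma_\sigma=(\sigma,\id):S\to S\times_VS$, for $\sigma\in G$, are jointly surjective. Consider
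\[
\frac1{|G|}\sum_{\sigma\in G}\gamma_{\sigma*}(1)\in A^0(S\times_VS\xrightarrow{\pr_2}S).
\]
Pullback along an element of $G$ permutes the terms of this sum. By (B2), applied with $Y=S$ and $Y_1=\coprod_GS$, the class descends to a bivariant section of $S\to V$. Its pushforward to $V'$ is a bivariant section of $V'\to V$. Compose this with a bivariant section of a smooth cover of $V'$, and apply Proposition \ref{Kimura}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Descent}]
Let $V\to X$ be \'etale. By Corollary \ref{Ascent}, the scheme $X'\times_XV$ is covered by irreducible open subsets. Their images are irreducible open subsets covering $V$. Hence $X$ is geometrically unibranch, and we may assume that it is irreducible. By Theorem \ref{Etale}, it is enough to find an Alexander \'etale neighborhood of each closed point $x\in X$.

Choose a closed point $x'$ over $x$ and an irreducible open neighborhood $U$ of $x'$. Since $f$ is open, generizations lift along it, so the fiber $f^{-1}(x)$ has dimension $r=\dim U-\dim X$ at $x'$. Lift a system of parameters of that fiber at $x'$ to functions $t_1,\dots,t_r$. After shrinking $U$, the morphism
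\[
g=(f,t_1,\dots,t_r):U\to X\times\A^r
\]
is quasi-finite. By (F), there are a connected \'etale neighborhood $\Omega$ of $g(x')$ and a nonempty scheme $\Omega'$ that is \'etale over $U$ and finite over $\Omega$. The scheme $\Omega$ is geometrically unibranch, and so irreducible. As $\dim\Omega'=\dim U=\dim\Omega$, the morphism $\Omega'\to\Omega$ is surjective. Hence $\Omega$ is Alexander, by Corollary \ref{Ascent} and Lemma \ref{Finite}.

The morphism $\Omega\to X$ is smooth and its image contains $x$. So there are an \'etale neighborhood $V$ of $x$ and an $X$-morphism $s:V\to\Omega$. Let $Y\to X$ be a smooth cover. By Proposition \ref{Kimura}, $Y\times_X\Omega\to\Omega$ has a bivariant section. Its pullback along $s$ is a bivariant section of the smooth cover $Y\times_XV\to V$. Thus $V$ is Alexander.
\end{proof}

\begin{cor}\label{Formal}
Every scheme $X$ has a largest open subscheme $\Alex(X)$ that is Alexander.
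\begin{enumerate}
\item If $f:X'\to X$ is a smooth morphism, then $\Alex(X')=f^{-1}\Alex(X)$.
\item Let $x\in X$ and $x'\in X'$ be closed points whose completed local rings are isomorphic $k$-algebras. Then $x\in\Alex(X)$ if and only if $x'\in\Alex(X')$.
\end{enumerate}
\end{cor}
\begin{proof}
A union of Alexander open subschemes is Alexander by Theorem \ref{Etale}. In (1), one inclusion follows from Corollary \ref{Ascent}. The other follows from Theorem \ref{Descent}, applied to $\Alex(X')$ and its image. In (2), the two points have a common \'etale neighborhood by Artin approximation \cite[Corollary 2.6]{Ar}, so (1) applies.
\end{proof}

For example, a scheme that is \'etale locally the quotient of a smooth scheme by a finite group is Alexander, even if the characteristic divides the order of the group.

\subsection{Application --- isolated singularities and Hilbert modular varieties}\label{Isolated}

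Let $k$ be algebraically closed, and let $X$ be a quasi-projective variety that is smooth away from a closed point $x$. Suppose we are given a projective resolution $Y\to X$ that is an isomorphism away from $x$, and whose reduced fiber over $x$ is a simple normal crossing divisor $E=\bigcup E_j$. Put
\[
E^{(1)}=\coprod_jE_j,\qquad E^{(2)}=\coprod_{j<l}E_j\cap E_l.
\]
Writing $h_k$ for motives over $k$, we have a complex of Chow motives
\begin{equation}\label{Complex}
\one\oplus h_k(E^{(1)})(-1)[-2]\xrightarrow{\ \lambda\ }h_k(E^{(1)})\xrightarrow{\ \mu\ }h_k(E^{(2)}).
\end{equation}
Here $\lambda$ is the unit on the first summand, and on the second it is the Gysin map to $Y$ followed by restriction. The map $\mu$ is the difference of the two restrictions. The next result extends the criteria for surfaces \cite{Vi1} and for cones \cite{Ki2}. The formal part of its proof is a case of Bondarko's description of missing weights by weight complexes \cite{Bo3}.

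\begin{prop}\label{Criterion}
The variety $X$ is Alexander if and only if \eqref{Complex} is split exact in the middle, that is, $\id=\lambda s+t\mu$ for some morphisms $s$ and $t$.
\end{prop}
\begin{proof}
Let $i$ be the inclusion of $x$, and put $M_0=h(Y)\oplus i_*\one$ and $M_j=i_*h_k(E^{(j)})$ for $j=1,2$. There are distinguished triangles
\[
K_j\xrightarrow{u_j}M_j\xrightarrow{q_j}K_{j+1}\to K_j[1]\qquad(j=0,1,2),
\]
with $K_0=\one_X$ and $K_1=i_*h_k(E)$. The first comes from localization and base change. For the other two, take successive cones in the complex $\one_E\to\bigoplus\one_{E_j}\to\bigoplus\one_{E_j\cap E_l}$ on $E$ and push forward. On each stratum of $E$, this complex is the beginning of the augmented cochain complex of a simplex, so the cones restrict to sums of copies of $\one$. By Lemma \ref{Detect}, all $K_j$ lie in $D_{\le0}$. It follows that every morphism from $K_j$ to a pure motive factors through $u_j$, for $j=0,1,2$. Put $d_j=u_{j+1}q_j$. Then $u_0$ and $d_0$ satisfy the hypothesis of Lemma \ref{Key}.

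Every morphism $M_1\to h(Y)$ factors through the Gysin map $M_1(-1)[-2]\to h(Y)$. Indeed, in terms of correspondences \cite{Jin}, this is the surjectivity of $A_*(E^{(1)}\times E^{(1)})\to A_*(E^{(1)}\times E)$. As $i_*$ is fully faithful, the condition in the proposition is therefore equivalent to the existence of $s$ and $t$ with
\begin{equation}\label{Split}
\id_{M_1}=d_0s+td_1.
\end{equation}
If \eqref{Split} holds, then $d_0=d_0sd_0$, and $e=1-sd_0$ satisfies $eu_0=u_0$ and $d_0e=0$. So $X$ is Alexander by Lemma \ref{Key} and Theorem \ref{Characterization}.

Conversely, let $v:\one_X\to P$ be a gap morphism with cone $C$. As in the proof of Lemma \ref{Key}, we have $u_0=\alpha v$ and $v=\beta u_0$, and $\beta\alpha=\id$ by Lemma \ref{Gaps}. So we may write $M_0=P\oplus P'$ and $K_1=C\oplus P'$, with $q_0$ the identity on $P'$. The map $u_1$ vanishes on $C$, since $C\in D_{\le-1}$. Factor the composite $K_1\to P'\to M_0$ as $su_1$. Then $(\id-d_0s)u_1=0$, so $\id-d_0s$ factors through $q_1$. The resulting map $K_2\to M_1$ factors through $u_2$, which gives \eqref{Split}.
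\end{proof}

\begin{cor}\label{Link}
Let $k=\C$, and let $L$ be the link of $x$. If $X$ is Alexander, then $\Gr^W_m\widetilde H^m(L)=0$ for all $m$. The converse holds if the Chow motives of $E^{(1)}$ and $E^{(2)}$ are sums of Tate motives.
\end{cor}
\begin{proof}
We use the standard description of the mixed Hodge structures involved \cite[Chapters 5 and 6]{PS}. There is an exact sequence
\begin{equation}\label{LinkSequence}
H^m_E(Y)\to H^m(E)\to H^m(L)\to H^{m+1}_E(Y).
\end{equation}
The group $H^m_E(Y)$ has weights $\ge m$, and its part of weight $m$ is the image of $H^{m-2}(E^{(1)})(-1)$. The group $\Gr^W_mH^m(E)$ is the kernel of $H^m(E^{(1)})\to H^m(E^{(2)})$. So applying $H^m$ to \eqref{Complex} gives a complex with middle cohomology $\Gr^W_m\widetilde H^m(L)$. This proves the first claim. The second follows because cohomology identifies sums of Tate motives with finite dimensional, evenly graded vector spaces, where exactness implies split exactness.
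\end{proof}

\begin{ex}
Let $X$ be the Baily--Borel compactification of a Hilbert modular variety of dimension $n\ge2$. We show that $X$ is Alexander. For $n=2$ this is covered by \cite{Vi1}.

Since $X$ is normal, Lemma \ref{Finite} allows us to assume that the level is neat. The cusps are then the only singular points, and by Theorem \ref{Etale} we may treat them one at a time. A cusp has a projective toroidal resolution in which $E$ has simple normal crossings, its closed strata are smooth projective toric varieties, and its dual complex is a triangulation of $(S^1)^{n-1}$ \cite{AMRT}. The strata have cell decompositions, so their motives are sums of Tate motives, and we may use Corollary \ref{Link}.

The link $L$ is connected. For $m\ge n$, the group $H^m(L)$ has weights $>m$, as it does for every isolated singularity \cite[Chapter 6]{PS}. For the remaining degrees, recall that $L$ is an $(S^1)^n$-bundle over $(S^1)^{n-1}$. The monodromy is the action of a group of units of rank $n-1$ on a lattice in the totally real field. On the complexified $H^q$ of the fiber, the units act through inverses of products of $q$ distinct real embeddings. By Dirichlet's unit theorem these characters are nontrivial for $0<q<n$. The Leray spectral sequence then gives
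\[
\dim H^m(L)=\binom{n-1}{m}\qquad(0\le m<n).
\]
This is also the dimension of $W_0H^m(E)$, the cohomology of the dual complex, which injects into $H^m(L)$ for $m>0$ by \eqref{LinkSequence}. So $H^m(L)$ has weight zero for $0<m<n$, and $X$ is Alexander.

In particular $A_*(X)$ has an intersection product, although $H^1(L)\ne0$ and so $X$ is not a rational homology manifold.
\end{ex}

\begin{thebibliography}{AMRT}

\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Bo1]{Bo1} M. V. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

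\bibitem[Bo2]{Bo2} M. V. Bondarko, \emph{Weights for relative motives: relation with mixed complexes of sheaves}, Int. Math. Res. Not. (2014), 4715--4767; arXiv:1007.4543.

\bibitem[Bo3]{Bo3} M. V. Bondarko, \emph{On morphisms killing weights and stable Hurewicz-type theorems}, J. Inst. Math. Jussieu \textbf{23} (2024).

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CH]{CH} A. Corti and M. Hanamura, \emph{Motivic decomposition and intersection Chow groups, I}, Duke Math. J. \textbf{103} (2000), 459--522.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

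\bibitem[He]{He} D. H\'ebert, \emph{Structure de poids \`a la Bondarko sur les motifs de Beilinson}, Compos. Math. \textbf{147} (2011), 1447--1462.

\bibitem[Jin]{Jin} F. Jin, \emph{Borel--Moore motivic homology and weight structure on mixed motives}, Math. Z. \textbf{283} (2016), 1149--1183; arXiv:1502.03956.

\bibitem[Ki1]{Ki1} S.-I. Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra \textbf{20} (1992), 285--302.

\bibitem[Ki2]{Ki2} S.-I. Kimura, \emph{On the characterization of Alexander schemes}, Compositio Math. \textbf{92} (1994), 273--284.

\bibitem[Ki3]{Ki3} S.-I. Kimura, \emph{A cohomological characterization of Alexander schemes}, Invent. Math. \textbf{137} (1999), 575--611.

\bibitem[Ki4]{Ki4} S.-I. Kimura, \emph{Is Alexander property \'etale local?}, RIMS K\^oky\^uroku.

\bibitem[PS]{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

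\bibitem[Vi1]{Vi1} A. Vistoli, \emph{Alexander duality in intersection theory}, Compositio Math. \textbf{70} (1989), 199--225.

\bibitem[Vi2]{Vi2} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

\bibitem[Wi]{Wi} J. Wildeshaus, \emph{Chow motives without projectivity}, Compos. Math. \textbf{145} (2009), 1196--1226.

\end{thebibliography}

\end{document}
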